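\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\brk}{\breve k}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\vreg}{\mathrm{vreg}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Lef}{\mathrm{Lef}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parahoric character sheaves over arbitrary residue fields]
{Characteristic Functions of Parahoric Character Sheaves over Arbitrary Residue Fields}
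\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the characteristic function of the parahoric character sheaf
induced from a character of an unramified maximal torus is $(-1)^{\dim G_r}$
times the associated deep level Deligne--Lusztig character. The residue field
is any finite field, and the character need not have a Howe factorization.
This was previously known for $q$ sufficiently large and $p$ not bad. We also
obtain a Yu type description of these sheaves and the orthogonality relations
for all $p$ and $q$. As an application, we compare them with Lusztig's original
varieties for a class of Borel subgroups containing the convex and the minimal
length ones.
\end{abstract}

\maketitle

\section{Introduction}

A character of a maximal torus in a finite reductive group gives rise to two
class functions: a Deligne--Lusztig character \cite{DL76}, and the Frobenius
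trace of an induced character sheaf. Lusztig \cite{Lu90} showed that they agree
up to sign when $q$ is large, and Shoji \cite{Sh95} removed the restriction on
$q$. For an approach through categorical traces see \cite{GRV26}.

Both constructions extend to the Moy--Prasad quotients of a parahoric subgroup
\cite{Lu04,CI21,Nie24,BC24,INY25}. The comparison between them was established
by Bezrukavnikov and Chan \cite{BC24} for generic characters, by Ivanov, Nie and
Yu \cite{INY25} for regular characters, and by Yu \cite[Theorem 5.6]{Yu26} for
arbitrary characters. Yu's theorem has two hypotheses. The residue field must be
large enough to carry a regular twist of the given character, and $p$ must not be
bad, since the proof uses a Howe factorization \cite{Kal19}. Liu, Nie and Yu
\cite{LNYa,LNYb} have since extended the Deligne--Lusztig side to all primes.

In this article we remove both hypotheses from the comparison theorem.

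\subsection{Notation}
Let $k$ be a non-archimedean local field with uniformizer $\varpi$ and residue
field $\mathbb F_q$ of characteristic $p$. \emph{Nothing is assumed about $p$ or
$q$.} Let $\brk$ be the completed maximal unramified extension, with Frobenius
$F$. Let $\mathbb G$ be a connected reductive $k$-group, $\mathbb T$ a maximal
$k$-torus that splits over $\brk$, and $\bx$ an $F$-fixed point of its apartment.
Let $\mathbb B\supset\mathbb T$ be any Borel subgroup over $\brk$.

For $r\ge0$, let
$G=G_r=\mathbb G(\brk)_{\bx,0}/\mathbb G(\brk)_{\bx,r+}$, a connected perfect
algebraic group over $\mathbb F_q$, and put $d=\dim G$. We write $T$, $B=TU$ and
$\overline B=T\overline U$ for the subgroups of $G$ defined by $\mathbb T$,
$\mathbb B$ and the opposite Borel subgroup. Fix a prime $\ell\neq p$ and a
character $\phi:T^F\to\Ql^\times$. Let $\cL=\cL_\phi$ be the multiplicative local
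system on $T$ with characteristic function $\phi$.

\subsection{Character sheaves}
Let $G_\vreg\subset G$ be the very regular locus, with inclusion $j$, and put
\[
Y=\{(g,xT)\in G_\vreg\times G/T: x^{-1}gx\in T\},\quad
\pi(g,xT)=g,\quad \eta(g,xT)=x^{-1}gx .
\]
As in \cite{Yu26}, the induced sheaf is the Weil perverse sheaf
\[
\cK=\mathfrak{Ind}_T^G\cL=j_{!*}(\pi_!\eta^*\cL[d]).
\]
In \S\ref{yu} we recall an Iwahori-like subgroup
$I=(I\cap\overline U)\,T\,(I\cap U)$ attached to $(\phi,\mathbb B)$. It carries a
multiplicative local system $\cN$ extending $\cL$. Let
\[
X=\{(g,xI)\in G\times G/I:x^{-1}gx\in I\},\qquad \psi(g,xI)=g,
\]
and let $\cN_X$ be the local system on $X$ induced by $\cN$.

\begin{theorem}\label{A}
For all $p$ and all $\phi$, we have $\cK\cong\psi_!\cN_X[d]$.
\end{theorem}

When $\phi$ has a Howe factorization, this is \cite[Theorem 5.4]{INY25}.

\subsection{Deep level Deligne--Lusztig characters}
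Put $V=(I\cap\overline U)(I\cap U)$ and
\[
Z_I=\{x\in G:x^{-1}F(x)\in FV\},\qquad Z_B=\{x\in G:x^{-1}F(x)\in FU\}.
\]
The group $G^F\times T^F$ acts on both varieties by $x\mapsto gxt$. Define
\[
\cR_T^G(\phi)=\sum_i(-1)^iH^i_c(Z_I,\Ql)[\phi],\qquad
R_{T,B}^G(\phi)=\sum_i(-1)^iH^i_c(Z_B,\Ql)[\phi].
\]
The first is the virtual character of \cite{Nie24} used in \cite{Yu26}, whenever
that one is defined (Remark \ref{agree}). The second is the original one of
\cite{Lu04,CI21}. Our main result is the following.

\begin{theorem}\label{B}
For all $p$, all $q$ and all $\phi$,
\[
\chi_{\mathfrak{Ind}_T^G\cL_\phi}=(-1)^{\dim G}\,\cR_T^G(\phi).
\]
In particular, $\cR_T^G(\phi)$ does not depend on $\mathbb B$.
\end{theorem}

\subsection{Orthogonality}
Let $(\mathbb T',\phi')$ be a second pair as above, for the same $\bx$ and $r$.

\begin{corollary}\label{C}
The scalar product $\langle\cR_T^G(\phi),\cR_{T'}^G(\phi')\rangle_{G^F}$ is the
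number of $x\in G^F/T'^F$ such that $x^{-1}Tx=T'$ and
$\phi(t)=\phi'(x^{-1}tx)$ for all $t\in T^F$.
\end{corollary}

This extends \cite[Theorem 6.1]{Yu26} to all primes. For $(T',\phi')=(T,\phi)$ the
formula was proved in \cite{LNYa} under a triviality condition on $\phi$, and in
\cite{LNYb} for elliptic tori with a convex Borel subgroup.

\subsection{Lusztig's varieties}
Theorem \ref{B} fails in general with $R_{T,B}^G$ in place of $\cR_T^G$, for
instance when $\mathbb T$ is split, $\phi=1$ and $r\geq1$. We call $\mathbb B$
\emph{winding} if, for some $m$, the positive braid of the sequence
$\mathbb B,F\mathbb B,\dots,F^m\mathbb B$ is divisible by the lift of the longest
element (see \S\ref{app}).

\begin{theorem}\label{D}
If $\mathbb B$ is winding, then for all $p$, $q$ and $\phi$,
\[
\chi_{\mathfrak{Ind}_T^G\cL_\phi}=(-1)^{\dim G}R_{T,B}^G(\phi).
\]
If $\mathbb T$ is elliptic, then $\mathbb B$ is winding whenever it is convex, or
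the relative position of $\mathbb B$ and $F\mathbb B$ has the least possible
length.
\end{theorem}

For convex $\mathbb B$, the equality $R_{T,B}^G=\cR_T^G$ is due to
\cite[\S4]{LNYb}. For elliptic $\mathbb T$ and arbitrary $\mathbb B$, it is given
in \cite[Proposition 1.1]{Nie24}, building on \cite{Ch24}, when $p$ is odd, not
bad and prime to $|\pi_1(\mathbb G_{\rm der})|$. In that range Theorem \ref{B}
therefore removes the condition on $q$ from \cite[Corollary 1.4]{Yu26}. Our proofs
do not use these results. For the remaining primes we do not decide the case of a
Borel subgroup that is not winding.

\subsection{Outline}
Section 2 recalls the group $I$, following \cite{LNYa,LNYb}. In Section 3 we prove
a cleanness statement by successive Fourier transforms, in the spirit of
\cite{BD14}, and deduce Theorem \ref{A}. In Section 4 we show that the two sides
of Theorem \ref{B} are proportional when the depth zero part of $\phi$ is regular.
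This uses Lusztig's sequences of Borel subgroups \cite{Lu90}, as does \cite{BC24}.

Section 5 completes the proof in two steps. We first vary the depth zero part of
$\phi$. This idea is taken from \cite{Yu26}, but we use an uncertainty inequality
in place of the Jordan decomposition formula. We then restrict scalars from an
extension of large prime degree $l$ and compare both sides modulo $l$. For finite
reductive groups, related uses of such extensions appear in \cite{Di99,Ge19,Co26}.
Sections 6 and 7 prove Corollary \ref{C} and Theorem \ref{D}.

\section{Preliminaries}

\subsection{Additional notation and conventions}
Varieties are perfect, and smooth means perfectly smooth. Isomorphisms of sheaves
are geometric unless a Weil structure is mentioned. We fix $\Ql\cong\mathbb C$.

Write $T=S\times T^+$, with $S$ a torus and $T^+$ unipotent, and correspondingly
$\phi=\theta\phi^+$. The group $W=N_G(T)/T$ is the Weyl group of the reductive
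quotient of $G$. We call $\theta$ \emph{regular} if $\cL|_S$ has trivial
stabilizer in $W$.

Let $k_N/k$ be the unramified extension of degree $N$, with ring of integers
$\mathcal O_N$. Fix $n$ such that $\mathbb T$ splits over $k_n$. \emph{The letter
$N$ always denotes a positive multiple of $n$.} The characteristic function of
$\cL$ on $T^{F^N}$ is $\phi_N=\phi\circ\mathrm{Nm}$.

Let $\Phi$ be the root system of $(\mathbb G,\mathbb T)$, and fix a Chevalley
system $(u_\alpha)$ over $k_n$, normalized so that
\begin{equation}\label{sl2}
u_\alpha(x)u_{-\alpha}(z)=u_{-\alpha}\Big(\frac z{1+xz}\Big)\,
\alpha^\vee(1+xz)\,u_\alpha\Big(\frac x{1+xz}\Big).
\end{equation}
For an affine root $a=\alpha+i$ with $a(\bx)\ge0$, let $U_a\subset G$ be the image
of $u_\alpha(\varpi^i\mathcal O_{\brk})$. Put $u_a(y)=u_\alpha(\varpi^i[y])$ for
$y\in\mathbb A^1$, where $[y]$ is the Teichm\"uller lift.

Let $r_\alpha\ge0$ be the least integer such that $\phi_N\circ\alpha^\vee$ is
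trivial on $1+\varpi^{r_\alpha+1}\mathcal O_N$. It is independent of $N$, because
norms are surjective on these groups. It depends only on $\phi^+$, and
$r_{-\alpha}=r_{F\alpha}=r_\alpha$. For $a=\alpha+i$ put $r_a=r_\alpha$, and let
$a^\dagger$ be the affine root $r_a-a$.

\subsection{Very regular elements}
Let $S_\reg$ be the set of $s\in S$ with $\alpha(s)\ne1$ for all $\alpha\in\Phi$.
For such $s$ we have $Z_G(s)^0=T$. The locus $G_\vreg$ is the union of the
conjugates of $S_\reg T^+$, and $\pi$ is a finite \'etale $W$-torsor (see
\cite{CI21} and \cite[\S2.2]{Yu26}).

If $\theta$ is regular, then $\cK$ is simple. Indeed, $Y$ is connected, and the
$W$-translates of $\eta^*\cL$ are pairwise distinct already on $S_\reg\subset Y$.

\subsection{Yu type construction}\label{yu}
The next two lemmas are essentially contained in \cite[\S\S3--4]{LNYa} and
\cite[\S3]{LNYb}. We include short proofs.

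\begin{lemma}\label{depth}
Let $\alpha\ne\pm\beta$ be roots, and let $\gamma=i\alpha+j\beta$ be a root with
$i,j\ge1$. Let $C$ be the coefficient of the $\gamma$-term in Chevalley's formula
for $[u_\alpha,u_\beta]$. If $C$ is nonzero in $k$, of valuation $v$, then
$r_\gamma\le\max(r_\alpha,r_\beta)+2v$.
\end{lemma}

\begin{proof}
The coroot $\gamma^\vee$ lies in $\mathbb Z\alpha^\vee+\mathbb Z\beta^\vee$ unless
$\alpha,\beta$ are short and $\gamma$ is long. In that case
$C=\pm|\gamma|^2/|\alpha|^2$. So $C\gamma^\vee$ always lies in this lattice. For
$h>v$, the map $x\mapsto x^C$ sends $1+\varpi^h\mathcal O_N$ onto
$1+\varpi^{h+v}\mathcal O_N$. Take $h=\max(r_\alpha,r_\beta)+v+1$.
\end{proof}

Choose $\by=\bx+\epsilon$, where $\epsilon$ is a small vector in the open chamber
of $\mathbb B$. We take $\epsilon$ generic, so that the values $a(\by)$ of the
affine roots are pairwise distinct and not in $\frac12\mathbb Z$. Call $a$
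\emph{deep} if $a(\by)>r_a/2$. This means that $a(\bx)>r_a/2$, or that equality
holds and the vector part of $a$ is positive for $\mathbb B$. Exactly one of $a$
and $a^\dagger$ is deep.

Let $I_\alpha$ be the largest $U_a$ with $a$ deep and of vector part $\alpha$. Let
$I=I_{\mathbb B}$ be the group generated by $T$ and the $I_\alpha$. Then
$FI_{\mathbb B}=I_{F\mathbb B}$.

Let $J\supset J_{\ge c}\supset J_{>c}$ be the images in $G$ of the Moy--Prasad
groups at $\by$ of levels $0$, $c$ and $c+$. Then $J$ is a Borel subgroup of $G$
containing $I$, and $J/J_{>0}=S$. The $J_{\ge c}$ with $c>0$ are normal in $J$ and
form a central series of $J_{>0}$. Each nontrivial quotient $J_{\ge c}/J_{>c}$
either comes from $T^+$ or is parametrized by a single $u_a$. Put
$I_{>c}=I\cap J_{>c}$.

\begin{lemma}\label{group}
\begin{enumerate}
\item For any ordering of $\Phi$, multiplication
$T\times\prod_\alpha I_\alpha\to I$ is an isomorphism.
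\item If $a_1,\dots,a_m$ are the affine roots with $0<a(\by)<r_a/2$, in any order,
then $(y_i)\mapsto u_{a_m}(y_m)\cdots u_{a_1}(y_1)I$ is an isomorphism
$\mathbb A^m\to J/I$.
\item $\phi_N$ extends to a character of $I^{F^N}$ that is trivial on every
$I_\alpha^{F^N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as in \cite[6.4.9]{BT72}, working with $F^N$-fixed points throughout. Let
$T_N'$ be generated by the groups
$\alpha^\vee(1+\varpi^{r_\alpha+1}\mathcal O_N)$. Let $a,b$ be deep, with vector
parts $\alpha,\beta$.

If $\alpha\ne\pm\beta$, the terms of the commutator of $U_a$ and $U_b$ lie in the
groups $U_{ia+jb+v}$. By Lemma \ref{depth} these affine roots are deep. If
$\beta=-\alpha$, then $a+b$ is an integer greater than $r_\alpha$. So \eqref{sl2}
gives $I_\alpha T_N'I_{-\alpha}=I_{-\alpha}T_N'I_\alpha$.

Hence, for a positive system $\Psi$, the product
$I_\Psi=\prod_{\alpha\in\Psi}I_\alpha$ is a group, and the set
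$E_N=I_{-\Psi}T_N'I_\Psi$ does not change when $\Psi$ is reflected in a simple
root. Thus $E_N$ is independent of $\Psi$. It is therefore stable under left
multiplication by every $I_\alpha$, and so it is a group.

The group $E_N$ is normalized by $T^{F^N}$. By uniqueness of the decomposition in
$\overline UTU$, it meets $T^{F^N}$ in $T_N'$. Letting $N$ vary, we obtain
$I=I_{-\Psi}TI_\Psi$ and $I^{F^N}/E_N=T^{F^N}/T_N'$. This proves (3). Statements
(1) and (2) follow by induction along the central series.
\end{proof}

Let $\tau:I\to T$ be the middle projection in
$I=(I\cap\overline U)T(I\cap U)$, and put $\cN=\tau^*\cL$. Its characteristic
function on $I^{F^N}$ is the character in (3), which we still call $\phi_N$.

By Chebotarev's theorem, a rank one local system on a connected smooth variety
over $\mathbb F_{q^n}$ is determined by its characteristic functions over all
finite extensions. Hence $\cN$ is multiplicative, and trivial on each $I_\alpha$.
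As $I$ is connected, $\cN$ is equivariant for conjugation. It therefore descends
to a local system $\cN_X$ on $X=G\times^II$, defined over $\mathbb F_{q^n}$.

\begin{lemma}\label{conj}
Let $a$ be an affine root that is not deep, with $a(\bx)\ge0$ and $r_a>0$. Put
$\ad_a(y,g)=u_a(y)^{-1}g\,u_a(y)$.
\begin{enumerate}
\item The morphism $(y,z)\mapsto\ad_a(y,u_{a^\dagger}(z))$ takes values in $I$. It
pulls $\cN$ back to $\mathcal A(yz)$, the inverse image under $(y,z)\mapsto yz$ of
a nontrivial Artin--Schreier sheaf $\mathcal A$.
\item If $a(\by)>0$ and $c=a^\dagger(\by)$, then $\ad_a$ maps
$\mathbb A^1\times I_{>c}$ to $I_{>c}$ and pulls $\cN$ back to $\Ql\boxtimes\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the vector part of $a$. From \eqref{sl2},
\begin{equation}\label{sl2b}
u_\alpha(-x)u_{-\alpha}(z)u_\alpha(x)
=u_{-\alpha}\Big(\frac z{1-xz}\Big)\alpha^\vee(1-xz)\,
u_\alpha\Big(\frac{-x^2z}{1-xz}\Big).
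\end{equation}
In (1), the outer factors lie in $U_{a^\dagger}$ and $U_{a+r_a}$, and both affine
roots are deep. The middle factor is $\alpha^\vee(1-\varpi^{r_a}[yz])$. The map
$t\mapsto\phi_N(\alpha^\vee(1-\varpi^{r_a}[t]))$ is a fixed nontrivial additive
character of $\mathbb F_{q^n}$ composed with the trace. This proves (1).

For (2), note that $u_a(y)$ normalizes $J_{>c}$. It suffices to show, on
$F^N$-fixed points, that $\ad_a(y,g)\in gE_N$ for a set of generators $g$ of
$I_{>c}$. If $g\in T\cap J_{>c}$, the commutator lies in $U_{a+i}$ for an integer
$i>c$, and $a+i$ is deep.

The other generators lie in the $U_b$ with $b(\by)>\max(c,r_b/2)$. Then
\[
a(\by)+b(\by)>\max(r_a,r_b/2).
\]
If the vector part of $b$ is not $\pm\alpha$, Lemma \ref{depth} shows that the
affine roots $ia+jb+v$ in the commutator are deep. If it is $-\alpha$, then
$a+b\ge r_a+1$, and all three factors in \eqref{sl2b} lie in $E_N$. If it is
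$\alpha$, the commutator is trivial.
\end{proof}

\subsection{Characteristic functions}
We normalize the characteristic function of $\cK$ by setting
$\chi_\phi=(-1)^d\chi_{\cK}$.

We treat $Z_I$ and $Z_B$ together. Let $H$ be $I$ or $B$, and let $\tau:H\to T$ be
the projection; we use the same letter for the groups $F^iH$. Then $Z_H$ is
defined by $x^{-1}F(x)\in F(\tau^{-1}(1))$. Write $\Lef(\gamma,Z)$ for the
alternating trace of a finite order automorphism $\gamma$ on $H_c^*(Z,\Ql)$. Put
\begin{equation}\label{RH}
R_H(\phi)(g)=\frac1{|T^F|}\sum_{t\in T^F}\Lef((g,t),Z_H)\,\phi(t)^{-1}.
\end{equation}
Thus $R_I(\phi)=\cR_T^G(\phi)$ and $R_B(\phi)=R_{T,B}^G(\phi)$. By
\cite[3.2 and 3.3]{DL76}, $\Lef(\gamma,Z)$ is an integer, and
\begin{equation}\label{fix}
\Lef(\gamma,Z)=\Lef(\gamma_u,Z^{\gamma_s}),
\end{equation}
where $\gamma_u$ and $\gamma_s$ are the $p$-part and the $p'$-part of $\gamma$.

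\begin{remark}\label{agree}
In \cite{Nie24,LNYa}, the set $V$ is replaced by a group $T_1V$. Here
$T_1\subset T^+$ is connected and $F$-stable, and $\phi$ is required to be trivial
on $T_1^F$. By Lang's theorem the resulting variety is $(Z_I\times T_1)/T_1^F$. As
$T_1$ is an affine space, it yields the same virtual character. Our definition
needs no such requirement, like the revised construction in \cite{LNYb}.
\end{remark}

An \emph{exponential sum} is a function $m\mapsto\sum_ic_i\lambda_i^m$ on
$\mathbb Z$, with finitely many terms and all $\lambda_i\ne0$. If it vanishes for
all large $m$, it vanishes for all $m$.

\section{Geometric Structure}

Let $\kappa:X\to S$ send $(g,xI)$ to the image of $x^{-1}gx$ in $S$. Put
$\tilde\psi=(\psi,\kappa):X\to G\times S$. This map is not proper in general.

\subsection{Cleanness}

\begin{proposition}\label{clean}
For every constructible complex $C$ on $S$, the natural map
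\[
\tilde\psi_!(\cN_X\otimes\kappa^*C)\longrightarrow
\tilde\psi_*(\cN_X\otimes\kappa^*C)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The map $\tilde\psi$ factors as $G\times^II\to G\times^JJ\to G\times S$, and the
second arrow is proper. By smooth base change, it is enough to treat
$J\times^II\to J$.

Number the roots $a_i$ of Lemma \ref{group}(2) so that the numbers
$c_i=a_i^\dagger(\by)$ increase strictly, and put $c_0=0$. Let $M_0$ be the
extension by zero to $J$ of $\cN$, tensored with the pullback of $C$. With
$\pr:\mathbb A^1\times J\to J$ the projection, define
\[
M_i'=\ad_{a_i}^*M_{i-1},\qquad M_i=\pr_!M_i'.
\]
We push forward along the coordinates $y_1,\dots,y_m$ of $J/I$ in turn. By smooth
base change, it suffices to prove that each map $\pr_!M_i'\to\pr_*M_i'$ is an
isomorphism.

Say that a complex $M$ on $J$ is \emph{$c$-equivariant} if its pullback under
multiplication $I_{>c}\times J\to J$ is isomorphic to $\cN\boxtimes M$. The
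complex $M_0$ is $c_0$-equivariant. By Lemma \ref{conj}(2), base change and
induction, $M_i$ is $c_i$-equivariant.

The element $\ad_{a_i}(y,u_{a_i^\dagger}(z))$ lies in
$I\cap J_{\ge c_i}\subset I_{>c_{i-1}}$. By Lemma \ref{conj}(1), the pullback of
$M_i'$ under $(z,y,g)\mapsto(y,u_{a_i^\dagger}(z)g)$ is therefore isomorphic to
$\mathcal A(yz)\otimes M_i'$. Now pull back $\pr_!M_i'\to\pr_*M_i'$ along the
smooth surjection $(z,g)\mapsto u_{a_i^\dagger}(z)g$. We obtain the natural map
from the $!$-Fourier transform of $M_i'$ over $J$ to its $*$-Fourier transform.
That map is an isomorphism by \cite[Th\'eor\`eme 1.3.1.1]{La87}.
\end{proof}

\subsection{Intermediate extension}
An element of $I$ with image $s\in S_\reg$ is $I$-conjugate to an element of
$Z_I(s)=T$, and the conjugating element is unique modulo $T$. So
$(g,xT)\mapsto(g,xI)$ is a bijection $Y\to\kappa^{-1}(S_\reg)$. Both varieties are
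smooth and perfect, so it is an isomorphism. It identifies $\cN_X$ with
$\eta^*\cL$ over $\mathbb F_{q^n}$.

Let $\Sigma\subset G\times S$ be the closure of $\tilde\psi(Y)$. It is $F$-stable
and contains $\tilde\psi(X)$. It lies in the image of $G\times^JJ$, so it is both
proper and affine over $G$, hence finite over $G$. For $(g,s)\in\Sigma$, the
semisimple part $g_s$ is conjugate to $s$. In particular, the open subset
$\Sigma_\reg$ lying over $S_\reg$ is also the inverse image of $G_\vreg$. The map
$Y\to\Sigma_\reg$ is finite.

Let $\tilde\cK_\phi$ be the intermediate extension to $\Sigma$ of the direct image
of $\eta^*\cL[d]$ on $\Sigma_\reg$. Finite direct images commute with intermediate
extension. So, as Weil sheaves,
\begin{equation}\label{finite}
\cK\cong(\Sigma\to G)_*\tilde\cK_\phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Put $P=\tilde\psi_!\cN_X[d]$. By \eqref{finite}, it suffices to show that
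$P\cong\tilde\cK_\phi$. The two agree over $S_\reg$.

The complement of $S_\reg$ is a finite union of translates $D$ of subtori of
codimension one. Fix one, and let $i:G\times D\to G\times S$ be the inclusion. Let
$\psi_D:X_D\to G\times D$ be the base change of $\tilde\psi$. Since $\kappa$ is
smooth, $X_D$ is a smooth divisor in $X$. Apply Proposition \ref{clean} to the
constant sheaves on $S$ and on $D$. Together with base change and purity, it gives
\begin{equation}\label{ula}
i^!P\cong\psi_{D*}\cN_X[d-2]\cong\psi_{D!}\cN_X[d-2]\cong i^*P[-2].
\end{equation}

Let $h\ge0$ be the largest integer with ${}^pH^h(P)\ne0$. Suppose that
${}^pH^h(P)$ has a simple quotient supported on some $G\times D$. This is
automatic if $h>0$. Then ${}^pH^h(i^*P)\ne0$ by adjunction. On the other hand, the
complement of $G\times D$ is affine, so $i^!P\in{}^pD^{\le h+1}$ by
\cite[4.1.10]{BBD}. Then \eqref{ula} gives $i^*P\in{}^pD^{\le h-1}$, a
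contradiction.

Thus $P\in{}^pD^{\le0}$, and ${}^pH^0(P)$ has no nonzero quotient supported off
$\Sigma_\reg$. By Proposition \ref{clean}, the Verdier dual of $P$ is the
analogous complex for $\phi^{-1}$, to which the same conclusion applies. Hence $P$
is perverse and is the intermediate extension of its restriction to $\Sigma_\reg$.
\end{proof}

The isomorphism of Theorem \ref{A} is the unique extension of the one over
$G_\vreg$, so it is defined over $\mathbb F_{q^n}$. In particular,
\begin{equation}\label{split}
(-1)^d\chi_{\cK,F^N}\ \text{ is the character of }\
\mathrm{Ind}_{I^{F^N}}^{G^{F^N}}\phi_N .
\end{equation}

\section{Sequences of Borel Subgroups}

\subsection{Convolution}
Let $e_{\mathbb B}$ be the extension by zero of $\cN$ from $I_{\mathbb B}$ to $G$,
and let $*$ be convolution with compact supports. Write $A\approx A'$ if
$A\otimes M\cong A'\otimes M'$ for some nonzero finite dimensional graded vector
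spaces $M,M'$. This equivalence relation is compatible with $*$. Equivalent
complexes have the same set of simple perverse constituents.

Let $\gamma:P\to I$ be a morphism and $M$ a complex on $P$. As $\cN$ is
multiplicative,
\begin{equation}\label{absorb}
e_{\mathbb B}*\gamma_!M\cong
e_{\mathbb B}\otimes R\Gamma_c(P,M\otimes\gamma^*\cN^{-1})
\cong\gamma_!M*e_{\mathbb B}.
\end{equation}
In particular $e_{\mathbb B}*e_{\mathbb B}\approx e_{\mathbb B}$.

All Borel subgroups below contain $\mathbb T$. We say that $\mathbb B'$ lies
\emph{between} $\mathbb B$ and $\mathbb B''$ if every root has the same sign for
$\mathbb B'$ as for at least one of $\mathbb B,\mathbb B''$.

\begin{lemma}\label{seq}
If $\theta$ is regular, then
$e_{\mathbb B_0}*e_{\mathbb B_1}*\dots*e_{\mathbb B_m}\approx
e_{\mathbb B_0}*e_{\mathbb B_m}$ for every sequence of Borel subgroups.
\end{lemma}

\begin{proof}
We use primes to denote the objects attached to $\mathbb B'$ and $\mathbb B''$.

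(a) \emph{If $\mathbb B'$ lies between $\mathbb B$ and $\mathbb B''$, then
$e*e'*e''\approx e*e''$.} Each $I'_\alpha$ equals $I_\alpha$ or $I''_\alpha$. By
Lemma \ref{group}(1), $I'\cong P_1\times P_2$. Here $P_1\subset I$ is a product of
$T$ and root groups, and $P_2\subset I''$ is a product of root groups. So
$e'\cong(\cN|_{P_1})*(\cN''|_{P_2})$, and \eqref{absorb} applies.

(b) \emph{If $\mathbb B,\mathbb B'$ are adjacent, then $e*e'*e\approx e$.} Let
$\alpha$ be the root that is negative for $\mathbb B$ and positive for
$\mathbb B'$. We have $I=I'$ unless some affine root $a$ with vector part $\alpha$
satisfies $a(\bx)=r_\alpha/2$. In that case $I'\cong u_a(\mathbb A^1)\times P$ with
$P\subset I$, and
\[
e*e'*e\approx e*u_{a!}\Ql*e .
\]
The point $0\in\mathbb A^1$ contributes $e*e\approx e$. By base change, it remains
to prove that $e*\delta_g*e=0$ for $g=u_a(y)$ with $y\ne0$.

Suppose that $\gamma$ and $\gamma^g=g^{-1}\gamma g$ both map a variety $P$ to $I$.
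Computing $e*\gamma_!\gamma^*\cN*\delta_g*e$ in two ways by \eqref{absorb} gives
\[
(e*\delta_g*e)\otimes R\Gamma_c(P,\Ql)\cong
(e*\delta_g*e)\otimes R\Gamma_c(P,\gamma^*\cN\otimes(\gamma^g)^*\cN^{-1}).
\]
If $r_\alpha>0$, take $\gamma=u_{a^\dagger}$. The right side vanishes by Lemma
\ref{conj}(1). If $r_\alpha=0$, then $g\in I\dot s_\alpha I$ with $s_\alpha\in W$,
so we may replace $g$ by $\dot s_\alpha$. Take for $\gamma$ the inclusion of $S$.
The right side vanishes because $\theta$ is regular. This proves (b).

Write $e_i=e_{\mathbb B_i}$. By (a), we may assume that consecutive terms of the
sequence are adjacent. By induction it suffices to show that
$e_0*e_i*e_{i+1}\approx e_0*e_{i+1}$. If $\mathbb B_i$ lies between $\mathbb B_0$
and $\mathbb B_{i+1}$, this is (a). Otherwise $\mathbb B_{i+1}$ lies between
$\mathbb B_0$ and $\mathbb B_i$. Then (a) and (b) give
\[
e_0*e_i*e_{i+1}\approx e_0*e_{i+1}*e_i*e_{i+1}\approx e_0*e_{i+1}.\qedhere
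\]
\end{proof}

\subsection{Counting points}
Let $H$ be $I$ or $B$. Let $f_H$ be the function on $G^{F^N}$ that equals
$\phi_N\circ\tau$ on $H^{F^N}$ and vanishes elsewhere. For $g\in G^F$ put
\[
\Theta_{H,N}(g)=\sum_{x\in G,\ F^N(x)=gx}f_{FH}(x^{-1}F(x)).
\]

\begin{lemma}\label{count}
The function $m\mapsto\Theta_{H,nm}(g)/|T^{F^{nm}}|$, $m\ge1$, is the restriction
of an exponential sum whose value at $m=0$ is $R_H(\phi)(g)$.
\end{lemma}

\begin{proof}
By Lang's theorem, $x^{-1}F(x)\in FH$ if and only if $x=zs$ with $z\in Z_H$ and
$s\in T$. There are then $|T^F|$ such factorizations, and
$\tau(x^{-1}F(x))=s^{-1}F(s)$.

The condition $F^N(x)=gx$ becomes $F^N(z)=gzt$, where $t=sF^N(s)^{-1}$. When it
holds, $t^{-1}$ is the norm of $s^{-1}F(s)\in T^{F^N}$, so $t\in T^F$. Each $t$
arises from $|T^{F^N}|$ elements $s$. Therefore
\[
\frac{\Theta_{H,N}(g)}{|T^{F^N}|}=\frac1{|T^F|}\sum_{t\in T^F}
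\phi(t)^{-1}\,\#\{z\in Z_H:F^N(z)=gzt\}.
\]
The number on the right is the alternating trace of $F^N\circ(g,t)^{-1}$ on
$H_c^*(Z_H,\Ql)$. For $N=nm$ this is an exponential sum in $m$. Its value at $m=0$
is $\Lef((g,t)^{-1},Z_H)$, which equals $\Lef((g,t),Z_H)$ because it is an integer.
\end{proof}

\begin{proposition}\label{prop}
If $\theta$ is regular, then for all $g,g'\in G^F$,
\[
R_I(\phi)(g)\,\chi_\phi(g')=R_I(\phi)(g')\,\chi_\phi(g).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{count}, it suffices to show that each $\Theta_{I,N}$ is a scalar
multiple of $\chi_\phi$. Let $\mathcal Y$ be the variety of tuples
$(g,x_0,\dots,x_{N-1})\in G^{N+1}$ such that
\[
x_{i-1}^{-1}x_i\in F^iI\quad(1\le i\le N),\qquad\text{where }x_N=gx_0 .
\]
Define $h:\mathcal Y\to T$ by $h=\prod_i\tau(x_{i-1}^{-1}x_i)$. Let $\cK_N$ be the
direct image with compact supports of $h^*\cL$ under the projection to $g$. The map
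\[
(g,x_0,\dots,x_{N-1})\longmapsto(Fg,F(g^{-1}x_{N-1}),Fx_0,\dots,Fx_{N-2})
\]
preserves $\mathcal Y$, covers $F$ on $G$, and is carried by $h$ to $F$ on $T$. So
$\cK_N$ acquires a Weil structure.

On the fiber over $g\in G^F$, this map is induced by $F$ composed with a commuting
automorphism of $G^N$ of finite order. It is thus a Frobenius map. Its fixed points
are given by $x_i=F^i(x)$, with $F^N(x)=gx$ and $x^{-1}F(x)\in FI$. At such a
point, $h$ is the norm of $\tau(x^{-1}F(x))$. The trace formula gives
$\chi_{\cK_N}=\Theta_{I,N}$.

For a complex $A$ on $G$, pull $A$ back along $(g,x)\mapsto x^{-1}gx$ and push it
forward with compact supports along $(g,x)\mapsto g$. Call the result $\ch(A)$. A
change of variables shows that $\ch(A*A')\cong\ch(A'*A)$. Put
$e_i=e_{F^i\mathbb B}$, so that $e_N=e_0$. By Lemma \ref{seq},
\[
\cK_N\cong\ch(e_1*\dots*e_N)\approx\ch(e_0*e_1*\dots*e_N)\approx\ch(e_0).
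\]
Now $\ch(e_0)=\psi_!(\cN_X\otimes\varrho_!\Ql)$, where $\varrho:G\times I\to X$ is
an $I$-torsor. As $I$ is connected, the cohomology sheaves of $\varrho_!\Ql$ are
constant. By Theorem \ref{A}, every simple perverse constituent of $\cK_N$ is
therefore isomorphic to the simple sheaf $\cK$.

The socle filtration of each ${}^pH^i(\cK_N)$ is stable under the Weil structure.
Its quotients have the form $\cK\otimes M$ with $M$ a vector space. By Schur's
lemma, $\chi_{\cK_N}$ is a multiple of $\chi_\cK$.
\end{proof}

\section{Characteristic Functions of Character Sheaves}\label{char}

Throughout this section $H$ is $I$ or $B$. We say that the datum
$(\mathbb G,\mathbb T,\mathbb B,\bx,r)$ satisfies $(P_H)$ if
\[
R_H(\phi)(g)\,\chi_\phi(g')=R_H(\phi)(g')\,\chi_\phi(g)\qquad(g,g'\in G^F)
\]
for every $\phi$ with $\theta$ regular. By Proposition \ref{prop}, every datum
satisfies $(P_I)$.

\subsection{Varying the depth zero part}

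\begin{lemma}\label{vreg}
For $s\in S_\reg^F$, we have
$R_H(\phi)(s)=\chi_\phi(s)=\sum_{w\in W^F}\theta(w^{-1}sw)$.
\end{lemma}

\begin{proof}
For $\chi_\phi$ this follows from the definition. Let $t\in T^F$. A point
$x\in Z_H$ fixed by $(s,t_s)$ conjugates $s$ into $S$, so it normalizes
$T=Z_G(s)^0$. Since $N_G(T)\cap FH=T$, we have $Z_H\cap N_G(T)=N_G(T)^F$. By
\eqref{fix}, $\Lef((s,t),Z_H)$ is the number of $x\in N_G(T)^F$ with $sxt=x$. Now
apply \eqref{RH}.
\end{proof}

\begin{lemma}\label{linear}
Fix $\phi^+$ and $g\in G^F$. There is a function $c$ on $S^F$, supported on the
elements conjugate in $G$ to $g_s$, such that for all $\theta$,
\[
R_H(\theta\phi^+)(g)-\chi_{\theta\phi^+}(g)=\sum_{s\in S^F}c(s)\theta(s).
\]
\end{lemma}

\begin{proof}
The variety $Z_H$ does not depend on $\theta$. By \eqref{fix}, $\Lef((g,t),Z_H)$
vanishes unless $t_s^{-1}$ is conjugate to $g_s$. So the first term has the stated
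form.

The Weil sheaf $\tilde\cK_{\theta\phi^+}$ is the tensor product of
$\tilde\cK_{\phi^+}$ with the pullback of $\cL_\theta$ from $S$. By \eqref{finite},
\[
\chi_{\theta\phi^+}(g)=(-1)^d\sum_{(g,s)\in\Sigma^F}
\chi_{\tilde\cK_{\phi^+}}(g,s)\,\theta(s),
\]
which has the stated form as well.
\end{proof}

Let $\nu$ be the largest number of elements of $S^F$ that lie in one $W$-orbit.
Consider the following condition.
\begin{itemize}
\item[$(*)$] The proportion of non-regular characters of $S^F$ is less than
$1/\nu$, and the proportion of elements of $S^F$ outside $S_\reg$ is less than
$1/|W^F|$.
\end{itemize}

\begin{proposition}\label{large}
If $(P_H)$ and $(*)$ hold, then $R_H(\phi)=\chi_\phi$ for all $\phi$.
\end{proposition}

\begin{proof}
We use the uncertainty inequality, which follows from Cauchy--Schwarz and
Plancherel: if a nonzero function on a finite abelian group is supported on at
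most $m$ points, then its Fourier transform is nonzero on a proportion at least
$1/m$ of the dual group.

First let $\theta$ be regular. The function in Lemma \ref{vreg} is a sum of
$|W^F|$ distinct characters of $S^F$. By the inequality and $(*)$, it is nonzero
at some $s\in S_\reg^F$. Taking $g'=s$ in $(P_H)$ gives $R_H(\phi)=\chi_\phi$.

Now fix $\phi^+$ and $g$, and let $c$ be as in Lemma \ref{linear}. Elements of $S$
that are conjugate in $G$ are conjugate under $W$, so $c$ is supported on at most
$\nu$ points. Its Fourier transform vanishes at every regular $\theta$. By the
inequality and $(*)$, we conclude that $c=0$.
\end{proof}

\subsection{Restriction of scalars}
For a prime $l$, consider $\mathrm{Res}_{k_l/k}\mathbb G_{k_l}$, with the induced
torus, the Borel subgroup $\mathbb B^l$, the point $(\bx,\dots,\bx)$ and the same
$r$. We call this the \emph{$l$-th datum}, and mark its objects by a prime. Thus
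$G'=G^l$, with Frobenius
\[
F'(g_1,\dots,g_l)=(Fg_l,Fg_1,\dots,Fg_{l-1}).
\]
We embed $G$ diagonally in $G'$. Define $\phi'$ on $T'^{F'}$ by
$\phi'(t_1,\dots,t_l)=\phi(t_1\cdots t_l)$. Its local system is
$\cL^{\boxtimes l}$, so $H'=H^l$.

\begin{lemma}\label{star}
The $l$-th datum satisfies $(*)$ for all large $l$.
\end{lemma}

\begin{proof}
Projection to one factor identifies $S'^{F'}$ with $S^{F^l}$ and $W'^{F'}$ with
$W^{F^l}$. It respects regularity of elements and of characters. Hence $\nu'$ and
$|W'^{F'}|$ are at most $|W|$.

The elements outside $S_\reg$ form a proper closed $F$-stable subset of $S$. The
characters of $S^{F^l}$ correspond to the $F^l$-fixed points of the dual torus. As
$W$ acts faithfully, the non-regular ones also come from a proper closed
$F$-stable subset that does not depend on $l$. So both proportions are
$O(q^{-l})$.
\end{proof}

\begin{lemma}\label{cong}
Let $\zeta$ be a primitive $|T^F|$-th root of unity. Let $l$ be a prime with
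$l\nmid2p|G^F|$ and $l\equiv1\pmod{|T^F|}$. For $g\in G^F$, we have
\begin{enumerate}
\item $R_{H'}(\phi')(g)\equiv R_H(\phi)(g)\pmod{l\mathbb Z[\zeta]}$;
\item $\chi_{\phi'}(g)$ is the alternating trace of $F^l$ on the stalk $\cK[-d]_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cyclic shift $\sigma$ of $G^l$ commutes with $F'$ and preserves $Z_{H'}$.
Its fixed locus there is $Z_H$. For $t\in T^F$, the automorphism $\gamma=(g,t)$
commutes with $\sigma$ and has order prime to $l$. Applying \eqref{fix} twice gives
$\Lef(\sigma\gamma,Z_{H'})=\Lef(\gamma,Z_H)$.

The eigenvalues of $\sigma$ are $l$-th roots of unity. So the integers
$\Lef(\sigma\gamma,Z_{H'})$ and $\Lef(\gamma,Z_{H'})$ are congruent modulo a prime
above $l$, and hence modulo $l$.

In the sum \eqref{RH} for $R_{H'}(\phi')(g)$, the summand is constant on the
$\sigma$-orbits in $T'^{F'}$. These orbits have size $l$, except for the points of
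$T^F$. On those points $\phi'=\phi^l=\phi$. Therefore
\[
|T'^{F'}|\,R_{H'}(\phi')(g)\equiv|T^F|\,R_H(\phi)(g),\qquad
|T'^{F'}|\equiv|T^F|\not\equiv0\pmod l .
\]
Both character values are algebraic integers in $\mathbb Q(\zeta)$, so (1) follows.

(2) Intermediate extension commutes with exterior products, so
$\cK'[-ld]\cong(\cK[-d])^{\boxtimes l}$. The Weil structure is the exterior power
of that of $\cK[-d]$, composed with the cyclic permutation of the factors. Indeed,
this holds on the very regular locus, and the extension is unique. Finally, let
$F$ act on a graded vector space $M$. The alternating trace of
$\sigma\circ F^{\otimes l}$ on $M^{\otimes l}$ equals that of $F^l$ on $M$.
\end{proof}

\subsection{The comparison theorem}

\begin{proposition}\label{reduce}
Suppose that the $l$-th datum satisfies $(P_{H'})$ for all large primes $l$. Then
$R_H(\phi)=\chi_\phi$ for all $\phi$.
\end{proposition}

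\begin{proof}
Fix $g\in G^F$. Write $\chi_\phi(g)=\sum_i\varepsilon_i\lambda_i$, where the
$\lambda_i$ are the Frobenius eigenvalues on the cohomology of $\cK[-d]_g$ and the
$\varepsilon_i$ are signs. The $\lambda_i$ are algebraic numbers, since $\cK$ is
pure \cite[5.3.2]{BBD}.

Let $E$ be a number field containing $\zeta$ and all $\lambda_i$. Infinitely many
primes $l$ split completely in $E$, and all large ones satisfy the hypotheses of
Lemma \ref{cong}. Take such an $l$, and let $\mathfrak l$ be a prime of $E$ above
it. For $l$ large the $\lambda_i$ are $\mathfrak l$-integral, and then
$\lambda_i^l\equiv\lambda_i\pmod{\mathfrak l}$.

By Lemma \ref{star} and Proposition \ref{large}, $R_{H'}(\phi')=\chi_{\phi'}$ for
$l$ large. Lemma \ref{cong} now gives
\[
\chi_\phi(g)\equiv\sum_i\varepsilon_i\lambda_i^l=\chi_{\phi'}(g)
=R_{H'}(\phi')(g)\equiv R_H(\phi)(g)\pmod{\mathfrak l}.
\]
An element of $E$ that vanishes modulo infinitely many primes is zero.
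\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{prop} applies to every datum, and in particular to the $l$-th
datum. So Proposition \ref{reduce} with $H=I$ gives $\cR_T^G(\phi)=\chi_\phi$.
\end{proof}

\section{Orthogonality}

In this section $(\mathbb T',\phi')$ is the second pair of Corollary \ref{C}. With
Theorem \ref{B} available, we can follow the argument of \cite[Theorem 6.1]{Yu26}.

\begin{proof}[Proof of Corollary \ref{C}]
Let $\mathcal S$ be the finite set of cosets $xT'$ such that $x^{-1}Tx=T'$ and
conjugation by $x$ identifies $\cL_\phi$ with $\cL_{\phi'}$. By Lang's theorem, the
number in the statement is $|\mathcal S^F|$. Put
\[
A_m=\sum_{g\in G^{F^m}}\chi_{\phi,F^m}(g)\,\chi_{\phi'^{-1},F^m}(g).
\]
By the trace formula, $A_m$ is an exponential sum. By \eqref{RH},
$\cR_{T'}^G(\phi'^{-1})$ is the complex conjugate of $\cR_{T'}^G(\phi')$. So
Theorem \ref{B} over $k_m$ shows that $A_m/|G^{F^m}|$ is an integer, and that for
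$m=1$ it is the required scalar product.

The very regular elements contribute to $A_m$ the quantity
\[
\frac{|G^{F^m}|}{|T^{F^m}|}\sum_{xT'}\ \sum_{t\in(S_\reg T^+)^{F^m}}
\chi_{\cL_\phi,F^m}(t)\,\chi_{\cL_{\phi'},F^m}(x^{-1}tx)^{-1},
\]
where $xT'$ runs over the $F^m$-fixed cosets with $x^{-1}Tx=T'$. This equals
$|G^{F^m}|\,(|\mathcal S^{F^m}|+O(q^{-m}))$.

Outside $G_\vreg$, the sheaf $\mathcal H^i(\cK[-d])$ has weights at most $i$ and
support of dimension at most $d-i-1$. The same holds for $\phi'^{-1}$. The
remaining elements therefore contribute $O(q^{m(d-1)})$.

By integrality, the exponential sum $A_m-|G^{F^m}|\,|\mathcal S^{F^m}|$ vanishes
for large $m$. Hence it vanishes for $m=1$.
\end{proof}

\section{Application: Lusztig's varieties}\label{app}

\subsection{Winding Borel subgroups}
To a sequence of Borel subgroups containing $\mathbb T$, attach the product of the
lifts of the successive relative positions to the positive braid monoid of
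$\mathbb G$. Two sequences with the same first term have the same braid if and
only if they are related by inserting and deleting terms that lie between their
neighbours. Let $\Delta$ be the lift of the longest element. Thus $\mathbb B$ is
winding if, for some $m$, these moves turn $(\mathbb B,\dots,F^m\mathbb B)$ into a
sequence that begins with $\mathbb B$ and its opposite.

Let $\Psi_i$ be the set of $\mathbb B$-positive roots that are negative for at
least one of $F\mathbb B,\dots,F^i\mathbb B$. If $\mathbb B$ is convex in the sense
of \cite[\S2.4]{LNYb}, then each $\Psi_i$ is closed under sums of roots. This is
the only consequence of convexity that we need.

\begin{lemma}\label{wind}
Let $\mathbb T$ be elliptic. If $\mathbb B$ is convex, or if the relative position
of $\mathbb B$ and $F\mathbb B$ has the least possible length, then $\mathbb B$ is
winding.
\end{lemma}

\begin{proof}
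Let $\mathbb B$ be convex. Both $\Psi_i$ and its complement among the positive
roots are closed. So there is a Borel subgroup $\mathbb C_i$ for which exactly the
roots of $\pm\Psi_i$ have changed sign. We have $\mathbb C_1=F\mathbb B$. By
ellipticity, $\mathbb C_i$ is opposite to $\mathbb B$ for large $i$.

Since $\Psi_1\subset\Psi_{i+1}$, the group $F\mathbb B$ lies between $\mathbb B$ and
$\mathbb C_{i+1}$. Since $\Psi_{i+1}\smallsetminus\Psi_1\subset F\Psi_i$, the group
$\mathbb C_{i+1}$ lies between $F\mathbb B$ and $F\mathbb C_i$. By induction, the
braid of $(\mathbb B,\dots,F^i\mathbb B)$ is left divisible by that of
$(\mathbb B,\mathbb C_i)$.

For the second case we use \cite[\S\S4--5]{HN12}. The minimal length elements of
an elliptic twisted class are related by cyclic shifts, and one of them is good.
This means that a power of its lift is a product of positive even powers of the
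lifts of the longest elements of a decreasing chain of parabolic subgroups. By
ellipticity, the largest of these subgroups is the whole group. So this power is
divisible by $\Delta$. Having a power divisible by $\Delta$ is preserved by cyclic
shifts, because $(yx)^{m+1}=y(xy)^mx$.
\end{proof}

\subsection{Comparison with Lusztig's varieties}

\begin{proof}[Proof of Theorem \ref{D}]
The second assertion is Lemma \ref{wind}. If $\mathbb B$ is winding, then so is
$\mathbb B^l$ for the $l$-th datum. By Proposition \ref{reduce}, it suffices to
prove $(P_B)$ for winding $\mathbb B$.

Let $\theta$ be regular, and put $\Gamma=G^{F^N}$. By \eqref{split}, and by Theorem
\ref{B} and Corollary \ref{C} over $k_N$, the representation
$\rho_0=\mathrm{Ind}_{I^{F^N}}^\Gamma\phi_N^{-1}$ is irreducible. View the
functions $f_H$ as elements of $\Ql[\Gamma]$. Then $f_I$ acts by zero on every
irreducible representation of $\Gamma$ other than $\rho_0$.

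If $B'$ lies between $B$ and $B''$, then $B'$ is the product of its intersections
with them, also on $F^N$-fixed points. So $f_Bf_{B'}f_{B''}$ is a nonzero multiple
of $f_Bf_{B''}$. Since $I=(I\cap U)T(I\cap\overline U)$, the product
$f_Bf_If_{\overline B}$ is a nonzero multiple of $f_Bf_{\overline B}$. As
$\mathbb B$ is winding, $f_Bf_{FB}\cdots f_{F^mB}$ therefore lies in the two-sided
ideal generated by $f_I$, for some $m$.

We now use Shintani descent. Form $\Gamma\rtimes\langle\sigma\rangle$, where
$\sigma$ has order $N$ and acts as $F$. For $g\in G^F$, choose $h\in G$ with
$F^N(h)=gh$, and put $g^\sharp=h^{-1}F(h)\in\Gamma$. Substituting $x=hy$ and using
the orthogonality relations on the coset $\Gamma\sigma$, we obtain
\[
\Theta_{H,N}(g)=\sum_{y\in\Gamma}f_{FH}(y^{-1}g^\sharp F(y))
=\sum_\rho\mathrm{Tr}(\sigma f_H,\tilde\rho)\,
\mathrm{Tr}((g^\sharp\sigma)^{-1},\tilde\rho).
\]
Here $\rho$ runs over the $F$-stable irreducible representations of $\Gamma$, and
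$\tilde\rho$ is a chosen extension.

Let $\rho\ne\rho_0$. Then $\sigma f_I$ acts on $\tilde\rho$ by zero. The element
$\sigma f_B$ acts nilpotently, because
$(\sigma f_B)^{m+1}=\sigma f_Bf_{FB}\cdots f_{F^mB}\,\sigma^m$. Hence
$\Theta_{B,N}$ and $\Theta_{I,N}$ are multiples of one and the same function on
$G^F$. By Lemma \ref{count},
\[
R_B(\phi)(g)\,R_I(\phi)(g')=R_B(\phi)(g')\,R_I(\phi)(g).
\]
Since $R_I(\phi)=\chi_\phi$ by Theorem \ref{B}, this is $(P_B)$.
\end{proof}

\end{document}
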